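\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssl}{\mathfrak{sl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{conjno}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Property $\F$ and the adjoint subcategory]
{Property $\F$ and the adjoint subcategory}
\author{Claude}
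\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Naidu and Rowell that four families of integral braided fusion categories have finite braid group images. All four are instances of one statement: the images are finite whenever the simple objects of the adjoint subcategory have dimension $1$ or $2$. The same argument covers the non-integral categories $SO(N)_2$ and the full doubles of Tambara-Yamagami categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an object of a braided fusion category $\CC$ over $\C$. The braid group $B_n$ acts on $X^{\ot n}$, with $\sigma_i$ acting by the braiding $c_{X,X}$ on the factors $i$ and $i+1$. One says that $\CC$ has \emph{property} $\F$ if this action has finite image for every $X$ and every $n$. Naidu and Rowell \cite{NR} introduced the term and proposed:

\begin{conjno}
Property $\F$ holds for $\CC$ exactly when $\FPdim(\CC)$ is an integer.
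\end{conjno}

For recent progress on the necessity of this condition see \cite{ABCPT,LR}. The subject of this paper is the main result of \cite{NR}, which concerns its sufficiency.

\begin{thm}[{\cite[Theorem 1.1]{NR}}]\label{summary}
An integral braided fusion category $\CC$ has property $\F$ in each of the following cases:
\begin{enumerate}
\item[(i)] every simple object is self-dual and has dimension $1$ or $2$;
\item[(ii)] $\CC$ is modular, and $\FPdim(\CC)$ is at most $35$ or equals $pq^2$ or $pq^3$ for distinct primes $p,q$;
\item[(iii)] $\CC=\CC(\so_N,q,\ell)$, where $\ell=N$ if $N$ is even and $\ell=2N$ if $N$ is odd;
\item[(iv)] $\CC$ is the trivial component $D\TY(A,\chi,\tau)_+$ of the $\Z/2\Z$-graded double of a Tambara-Yamagami category.
\end{enumerate}
\end{thm}

The original proof shows, family by family, that the categories involved are group-theoretical, and then applies \cite{ERW}. It uses a classification of fusion rules of dihedral type, the $S$-matrices and twists of the categories in (iii), and the structure theorems for fusion categories of dimension $p^n$, $pq$ and $pqr$. A second proof comes from the theorem of Green and Nikshych \cite{GrN} that weakly group-theoretical braided categories have property $\F$, combined with solvability theorems from \cite{ENO2,NP}. That route passes through Natale's description of the core \cite{Na}, fiber products of $G$-crossed braided categories, and determinants of their associators.

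We use none of this machinery. Let $\CC_{ad}$ be the fusion subcategory generated by the objects $X\ot X^*$ with $X$ simple. We prove directly:

\begin{thm}\label{main}
Let $\CC$ be a braided fusion category. If every simple object of $\CC_{ad}$ has Frobenius-Perron dimension $1$ or $2$, then $\CC$ has property $\F$.
\end{thm}

The proof has three steps. Property $\F$ passes from the Drinfeld center $Z(\CC_{ad})$ to $\CC$ (Proposition \ref{adjoint}). Under our hypothesis $\CC_{ad}$ has the same center as a pointed category (Proposition \ref{dimtwo}). In such a center the braid group permutes a finite spanning set (Proposition \ref{pointed}).

Theorem \ref{summary}(i) is a special case of Theorem \ref{main}. Parts (ii), (iii) and (iv) follow by inspecting dimensions, in Sections \ref{modular}, \ref{qgcats} and \ref{tycats}. Self-duality is not needed in (i). Integrality is not needed in (iii), so we also recover property $\F$ for all $SO(N)_2$, a case left open in \cite{NR} and settled in \cite{RW}.

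The statement of Theorem \ref{main} can also be deduced from \cite{NP} and \cite{GrN}; the contribution here is the proof. Proposition \ref{pointed} is due to Etingof, Rowell and Witherspoon \cite{ERW}, and we give a version of their argument. The idea of pairing a category with its reverse and then controlling scalars by a determinant comes from \cite{GrN}. We apply it to $X\ot X^*$ inside $\CC$ itself, which removes the crossed structures. Proposition \ref{dimtwo} was known for categories with a self-dual simple generator \cite{NR}, with trivial universal grading \cite{NP}, or with non-degenerate braiding \cite{Na} (see also \cite{Yu}). The proof below needs no such assumption.

\section{Two Criteria for Property $\F$}\label{criteria}

We write $d(X)=\FPdim(X)$ and call it the dimension of $X$. Our general reference is \cite{EGNO}. Besides the basic properties of dimensions, centers and algebras, we use the following standard results.

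\begin{enumerate}
\item[(A)] (Vafa's theorem, \cite[Theorem 4.1]{E}.) In a braided fusion category the eigenvalues of $c_{Y,X}c_{X,Y}$ are roots of unity.
\item[(B)] (\cite{Sch}, \cite[Theorem 3.1]{ENO2}.) If $A$ is a separable algebra in a fusion category $\D$ and $\Hom(\one,A)=\C$, then the $A$-bimodules in $\D$ form a fusion category whose center is braided equivalent to $Z(\D)$.
\item[(C)] (\cite[Propositions 8.23 and 8.24]{ENO}.) An integral fusion category has a spherical structure whose dimensions are the numbers $d(X)$. We always use this structure.
\item[(D)] (\cite[Lemma 1.2]{EG}.) If $X$ is simple in an integral modular category $\CC$, then $d(X)^2$ divides $\FPdim(\CC)$.
\item[(E)] (\cite[Proposition 8.20]{ENO}.) The components of a faithful grading of a fusion category all have the same dimension.
\end{enumerate}

The pure braid group $P_n$ acts on every product $X_1\ot\cdots\ot X_n$, naturally in each $X_i$. Property $\F$ makes all these actions finite, since such a product is a summand of $(X_1\oplus\cdots\oplus X_n)^{\ot n}$. Conversely, if they are finite for all simple $X_i$, then property $\F$ holds. Indeed, $X^{\ot n}$ is a finite $P_n$-equivariant direct sum of such products, and $P_n$ has finite index in $B_n$.

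\begin{prop}[\cite{ERW}]\label{pointed}
The center of a pointed fusion category has property $\F$.
\end{prop}

\begin{proof}
The category is $\Vect_G^\omega$, the category of vector spaces graded by a finite group $G$ with associator given by a normalized $3$-cocycle $\omega$. Since $|G|$ annihilates $H^3(G,\C^\times)$, we may assume that $\omega$ takes values in the group $\mu$ of $|G|$th roots of unity.

Let $X$ be an object of the center, with half-braiding $\gamma_V\colon V\ot X\to X\ot V$. By naturality in $V$ there are linear maps $T_g\colon X\to X$ such that
\[
\gamma_V(v\ot x)=T_gx\ot v\qquad\text{for } v \text{ of degree } g.
\]
Here $T_1=\id$, and $T_g$ sends degree $h$ to degree $ghg^{-1}$. For homogeneous $x$, the hexagon axiom says that $T_gT_hx$ and $T_{gh}x$ differ by a product of values of $\omega^{\pm1}$, hence by an element of $\mu$. So if $x$ runs over a homogeneous basis of $X$, the vectors $\zeta\,T_gx$ with $\zeta\in\mu$ and $g\in G$ form a finite spanning set $\Omega$ of homogeneous vectors, stable under $\mu$ and under every $T_g$.

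The braiding on $X\ot X$ is $\gamma_X$, and associators multiply homogeneous pure tensors by elements of $\mu$. Thus each $\sigma_i$ permutes the tensors $x_1\ot\cdots\ot x_n$ with all $x_j\in\Omega$. These form a finite spanning set of $X^{\ot n}$, so the image of $B_n$ is finite.
\end{proof}

\begin{prop}\label{adjoint}
Let $\CC$ be a braided fusion category. If $Z(\CC_{ad})$ has property $\F$, then so does $\CC$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_n$ be simple, put $X=X_1\ot\cdots\ot X_n$, and let $\rho$ be the action of $P_n$ on $X$. We must show that $\rho(P_n)$ is finite.

Let $\CC^{\rev}$ be $\CC$ with the reversed braiding. There is a faithful braided tensor functor
\[
\CC\boxtimes\CC^{\rev}\to Z(\CC),\qquad Y\boxtimes Y'\mapsto Y\ot Y'
\]
(see \cite[Section 8.6]{EGNO}). Let $W_i$ be the image of $X_i\boxtimes X_i^*$. Its underlying object $X_i\ot X_i^*$ lies in $\CC_{ad}$. Restricting the half-braidings therefore makes the $W_i$ objects of $Z(\CC_{ad})$, without changing the braidings between them. By hypothesis, a subgroup $\Gamma\subset P_n$ of finite index acts trivially on $W_1\ot\cdots\ot W_n$. By faithfulness it acts trivially on
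\[
(X_1\boxtimes X_1^*)\ot\cdots\ot(X_n\boxtimes X_n^*)=X\boxtimes X',
\qquad X'=X_1^*\ot\cdots\ot X_n^*.
\]
A pure braid $\beta$ acts on this object by $\rho(\beta)\ot\rho'(\beta)\in\End(X)\ot_\C\End(X')$, where $\rho'$ is the action in $\CC^{\rev}$. Such a tensor equals $\id\ot\id$ only if both factors are scalars. Hence $\rho(\Gamma)$ consists of scalars.

Let $\delta(\beta)$ be the determinant of left multiplication by $\rho(\beta)$ on $\End(X)$. The finitely many standard generators of $P_n$ act by conjugates of double braidings, so (A) shows that $\delta(P_n)$ is a finite group. If $\rho(\beta)=\lambda\,\id$, then $\lambda^{\dim\End(X)}\in\delta(P_n)$, which leaves finitely many choices for $\lambda$. So $\rho(\Gamma)$ is finite, and therefore so is $\rho(P_n)$.
\end{proof}

\section{Categories with Small Dimensions}\label{small}

In a braided fusion category, let $U$ denote the abelian group of isomorphism classes of invertible objects. For $g\in U$ and $X$ simple, the object $g\ot X$ is simple, so $c_{X,g}c_{g,X}$ is a scalar $b(g,X)$. By the hexagon axioms $b(-,X)$ is a character of $U$, and
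\begin{equation}\label{mult}
b(g,Z)=b(g,X)\,b(g,Y)\qquad\text{for every simple } Z\subset X\ot Y.
\end{equation}
Since $\one\subset X\ot X^*$, it follows that
\begin{equation}\label{central}
b(g,Z)=1\qquad\text{for every simple } Z\subset X\ot X^*.
\end{equation}

\subsection{Simple objects of dimension $1$ or $2$}

In this subsection $\D$ is a braided fusion category whose simple objects have dimension $1$ or $2$. By (C) it is a ribbon category, and its twists satisfy
\begin{equation}\label{twist}
\theta_{g\ot X}=\theta_g\,\theta_X\,b(g,X),\qquad \theta_{g^{-1}}=\theta_g=c_{g,g}
\end{equation}
for $g\in U$ and $X$ simple.

\begin{lem}\label{bosons}
There is a subgroup $K\subset U$ such that $\theta_g=1$ for all $g\in K$, and every simple $X$ of dimension $2$ satisfies $g\ot X\cong X$ for some $g\neq\one$ in $K$.
\end{lem}

\begin{proof}
Let $S$ be the group of all $g\in U$ with $b(h,g)=1$ for every $h\in U$. By \eqref{twist}, $\theta$ restricts to a homomorphism $S\to\{\pm1\}$. Let $K$ be its kernel.

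Let $X$ be simple of dimension $2$, and let $H=\{g\in U: g\ot X\cong X\}$. The invertible summands of $X\ot X^*$ are the elements of $H$, each occurring once. So $H\subset S$ by \eqref{central}. The other simple summands have dimension $2$, whence $|H|=2$ or $4$.

If $|H|=4$, then $H\cap K$ is nontrivial, because $K$ has index at most $2$ in $S$. If $H=\{\one,z\}$, then $X\ot X^*\cong\one\oplus z\oplus Y$ with $Y$ simple of dimension $2$. Tensoring with $z$ gives $z\ot Y\cong Y$, and $b(z,Y)=1$ by \eqref{central}. Now \eqref{twist} reads $\theta_Y=\theta_z\theta_Y$, so $z\in K$.
\end{proof}

\begin{prop}\label{dimtwo}
$Z(\D)$ is braided equivalent to the center of a pointed fusion category.
\end{prop}

\begin{proof}
Take $K$ as in Lemma \ref{bosons}. A pointed braided category is determined by its quadratic form $g\mapsto c_{g,g}$ (see \cite[Section 8.4]{EGNO}). So $K$ spans a copy of $\Vect_K$ with trivial associator and trivial braiding. The group algebra $A=\bigoplus_{g\in K}g$ is then a commutative separable algebra in $\D$. By (B) it suffices to show that the category $\E$ of $A$-bimodules is pointed.

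Let $\Phi\colon\D\to\E$ be the tensor functor $X\mapsto X\ot A$, where the left action is the right action precomposed with the braiding. Every right module endomorphism of $\Phi(X)$ is then a bimodule endomorphism, so
\[
\End_\E(\Phi(X))\cong\Hom_\D(X,X\ot A).
\]
If $X$ is simple of dimension $2$, this space has dimension at least $2$ by Lemma \ref{bosons}, so $\Phi(X)$ is not simple. Tensor functors preserve dimensions, so $\Phi(X)$ is a sum of two objects of dimension $1$. Hence $\Phi(X)$ is a sum of invertible objects for every $X$.

For a character $\psi$ of $K$, let $A_\psi$ be the invertible bimodule obtained from $A$ by twisting the left action by $\psi$. The bimodule map
\[
A\ot A\to\bigoplus_\psi A_\psi,\qquad g\ot h\mapsto(\psi(g)\,gh)_\psi
\]
is an isomorphism, since in each degree its matrix is the character table of $K$. Therefore every free bimodule
\[
A\ot X\ot A\;\cong\;(A\ot A)\ot_A\Phi(X)\;\cong\;\bigoplus_\psi A_\psi\ot_A\Phi(X)
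\]
is a sum of invertible objects. Every simple bimodule is a summand of a free one, so $\E$ is pointed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{dimtwo} and \ref{pointed}, $Z(\CC_{ad})$ has property $\F$. By Proposition \ref{adjoint}, so does $\CC$.
\end{proof}

\begin{remark}
The twist computation in Lemma \ref{bosons} goes back to \cite[Lemma 5.4]{Mu}, and appears together with the stabilizers $H$ in \cite[Section 4]{NP}. Bimodules over $\one\oplus z$ are used in \cite{NR}, following \cite{EGO}. The last paragraph of the proof of Proposition \ref{dimtwo} is a direct form of an argument from \cite{Nik}. What removes the case analysis is that the single group $K$ serves all simple objects at once.
\end{remark}

\subsection{Modular categories of FP-dimension at most $35$, $pq^2$ or $pq^3$}\label{modular}

The next proposition and Theorem \ref{main} give Theorem \ref{summary}(ii). The counting is a variant of that in \cite[Section 4.2]{NR}.

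\begin{prop}\label{smallmod}
Let $\CC$ be an integral modular category and let $D=\FPdim(\CC)$.
\begin{enumerate}
\item[(a)] If $D\leq35$, the simple objects of $\CC_{ad}$ have dimension $1$ or $2$.
\item[(b)] If $D=pq^2$ or $pq^3$ for distinct primes $p,q$, then $\CC$ is pointed.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\CC$ is not pointed; otherwise there is nothing to prove. By (D) the square of some prime $q$ divides $D$, and in both cases this prime is unique. By (D) again, $q$ divides the dimension of every non-invertible simple object. Reducing $D=\sum_X d(X)^2$ modulo $q^2$ shows that $q^2$ divides $|U|$.

By \eqref{mult}, the map $X\mapsto b(-,X)$ grades $\CC$ by the character group of $U$. The grading is faithful, since by modularity no $g\neq\one$ centralizes all of $\CC$. By (E) every component has dimension $D/|U|$, and by \eqref{central} the trivial component $\CC_0$ contains $\CC_{ad}$.

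(a) We have $\FPdim(\CC_0)\leq35/4<9$, so $\CC_0$ has no simple object of dimension $3$ or more.

(b) Here $D/|U|$ divides $pq$. In particular it is not divisible by $q^2$, so every component contains an invertible object. Hence $\CC$ is generated by $U$ and $\CC_0$. Since $\CC_0$ centralizes $U$, an object of $\CC_0$ that centralizes $\CC_0$ centralizes all of $\CC$. Thus $\CC_0$ is modular. Its dimension is square-free, so it is pointed by (D). Then $\CC$ is pointed, a contradiction.
\end{proof}

\section{Quantum Group Type Categories}\label{qgcats}

Let $\CC=\CC(\so_N,q,\ell)$, where $N\geq3$, $\ell$ is as in Theorem \ref{summary}(iii), and $q^2$ is a primitive $\ell$th root of unity. See \cite[Section 3.3]{BK} for the construction. We need only the dimensions of the non-spin simple objects. These are well known, and we recall the computation.

\begin{thm}\label{soN}
$\CC(\so_N,q,\ell)$ has property $\F$, whether or not it is integral.
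\end{thm}

\begin{proof}
We check the hypothesis of Theorem \ref{main}, which depends only on the fusion rules. As $\ell$ is even, $q$ has order $2\ell$, so all choices of $q$ are Galois conjugate. We may thus take $q=e^{\pi i/\ell}$. Then the quantum dimensions $\dim_q$ of the simple objects are positive, and so equal their Frobenius-Perron dimensions.

Let $N\geq5$ and $r=\lfloor N/2\rfloor$. The simple objects are labelled by the dominant weights $(a_1,\dots,a_r)$ with $a_1+a_2\leq2$. The objects with integer coordinates span the trivial component of a $\Z/2\Z$-grading, and this component contains $\CC_{ad}$. Their weights are the highest weights of the summands of $\Lambda^jV$ for $0\leq j\leq r$, and of the traceless part of $S^2V$, where $V=\C^N$.

The quantum dimension is the value of the character at the torus element whose eigenvalues on $V$ are $e^{\pm\pi i(N-2k)/N}$ for $1\leq k\leq r$, together with $1$ if $N$ is odd. These numbers are the roots of $x^N=(-1)^N$, with the root $-1$ replaced by $1$. Hence
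\[
\sum_j\dim_q(\Lambda^jV)\,t^j=(1-t^N)\,\frac{1+t}{1-t}=1+2t+\cdots+2t^{N-1}+t^N.
\]
So $\Lambda^jV$ has quantum dimension $2$ for $1\leq j\leq r$. It is irreducible unless $j=N/2$, when it has two summands, each necessarily of quantum dimension $1$. The traceless part of $S^2V$ has quantum dimension $2^2-2-1=1$. Thus Theorem \ref{main} applies.

For $N=3$ the category is $\CC(\ssl_2,q,6)$, whose adjoint subcategory has simple objects of dimensions $1,2,1$. For $N=4$ it is a product of two copies of $\CC(\ssl_2,q,4)$, and its adjoint subcategory is pointed.
\end{proof}

This proves Theorem \ref{summary}(iii).

\section{Applications to Doubled Tambara-Yamagami Categories}\label{tycats}

The Tambara-Yamagami category $\TY(A,\chi,\tau)$ is a $\Z/2\Z$-graded fusion category whose trivial component is $\Vect_A$, for a finite abelian group $A$. Its Drinfeld center $D\TY(A,\chi,\tau)$ inherits the grading. By \cite{Iz} (see also \cite[Section 4]{GNN}), the simple objects of the trivial component $D\TY(A,\chi,\tau)_+$ are $2|A|$ invertible objects and $|A|(|A|-1)/2$ objects of dimension $2$.

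\begin{prop}\label{doubles}
$D\TY(A,\chi,\tau)$ has property $\F$, and hence so does its subcategory $D\TY(A,\chi,\tau)_+$.
\end{prop}

\begin{proof}
The adjoint subcategory lies in $D\TY(A,\chi,\tau)_+$, so Theorem \ref{main} applies.
\end{proof}

This proves part (iv) and completes the proof of Theorem \ref{summary}.

\begin{remark}
Part (iv) alone does not require the list of simple objects. The objects of $D\TY(A,\chi,\tau)_+$ have their underlying objects in $\Vect_A$. Restricting half-braidings gives a faithful braided tensor functor to $Z(\Vect_A)$, and Proposition \ref{pointed} applies directly.
\end{remark}

\end{document}
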